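# The onset of Lorenz deterministic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Festa, Mazzino and Vincenzi found numerically that a damped particle with fading memory diffuses in a lattice of truncated parabolae. We prove that it does so on an open set of parameters bordering the instability threshold of its equilibria. There every absolutely continuous ensemble converges to Brownian motion, and we compute the diffusion coefficient to two orders. At distance $\lambda$ from threshold the coefficient has local maxima and minima in every parameter interval of length $e^{-c/\lambda}$, although its graph has dimension one.

## 1. Introduction

A chaotic system with a periodic structure can spread like a random walk although no noise acts on it. This is a theorem for lifted expanding maps and for periodic Lorentz gases [1]. In simple maps the diffusion coefficient depends very irregularly on the control parameters [2], yet it is Lipschitz up to a squared logarithm [3]. For autonomous dissipative equations of motion the evidence is mostly numerical, as in Lorenz-like models of walking droplets [4].

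The equation studied here comes from a mechanical reading of the Lorenz system [5]. After transients, one Lorenz coordinate obeys
$$
\ddot x+\eta\dot x+\big(x^2-1+\alpha[x^2-1]_\beta\big)x=0,\qquad [f]_\beta(t)=\beta\int_0^\infty e^{-\beta t'}f(t-t')\,dt' .
$$
Festa, Mazzino and Vincenzi [6] replaced the double well by a periodic potential and obtained the *Lorenz diffusion equation*
$$
\ddot x+\eta\dot x+u+\alpha[u]_\beta=0,\qquad u=\{x\}-\tfrac12, \tag{1}
$$
where $\{x\}$ is the fractional part and $\alpha,\beta,\eta>0$. Their simulations showed trapped, ballistic and diffusive motion, and a diffusion coefficient $D$ that is not monotone in $\eta$. They assumed that $D$ does not depend on the initial ensemble, and they left open whether its parameter dependence is fractal.

We know of no earlier proof of diffusion for (1). The limit theorems for smooth Lorenz flows [7] and the attractor constructed in a piecewise linear system in [8] concern different return maps. Here we prove diffusion and ensemble independence near threshold, give a formula for $D$, and quantify its irregularity.

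Several ideas are borrowed. The solution within a cell and the matching rule come from [6], and an approximate one-dimensional reduction of the two-well problem appears in [5]. Square-root maps at grazing are due to Nordmark [9], and chaos created by a grazing spiral was studied by Simpson [10]. Our norm is modelled on [11, 12], and the spectral method is standard [13]. The truncation argument in Lemma 4 follows [3]. The role of the orbit of a discontinuity in parameter dependence is known from [3, 14].

## 2. The Lorenz diffusion near threshold

Put $v=\dot x$, $w=-\eta v-\alpha[u]_\beta$ and
$$
b=\beta+\eta,\qquad p=\beta\eta,\qquad \kappa=(\alpha\beta-\eta)/b .
$$
Equation (1) becomes
$$
\dot x=v,\qquad \dot v=w-u,\qquad \dot w=-bw-pv-b\kappa u, \tag{2}
$$
with $x,v,w$ continuous at the walls $x\in\mathbb Z$. Any initial value of the memory is allowed.

Call a solution *regular* if it never meets a wall with $v=0$. Crossings cannot accumulate in finite time. Indeed, a quick return from the right requires $w\le-\frac12+o(1)$, one from the left requires $w\ge\frac12-o(1)$, and $w$ is Lipschitz. Hence the irregular initial conditions lie on countably many surfaces, and we discard them.

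Within a cell the characteristic polynomial is $\zeta^3+b\zeta^2+(1+p)\zeta+b(1+\kappa)$. The equilibria lose stability at $\alpha_c=b(1+p)/\beta-1$. Near this threshold the roots are $-\lambda_0$, $\mu=\lambda+i\omega$ and $\bar\mu$, and comparing coefficients gives
$$
\beta(\alpha-\alpha_c)=b(\kappa-p)=2\lambda(\lambda_0^2+1+p). \tag{3}
$$
At threshold $\lambda_0=b$ and $\omega^2=1+p$.

Fix a threshold point with $\beta\eta<1$, and vary either $\alpha$ or $\eta$. By (3), $\lambda$ can serve as the control parameter. At the threshold point define
$$
q=\frac{4p}{(1+p)(1+p+b^2)}\in(0,1),\qquad \ell_0=\tfrac12|\log(1-q)|,\qquad a=\frac{b\,q\,\omega^{3/2}}{\sqrt{2\pi}\,(1-q)} .
$$

**Theorem 1.** *There is $\lambda_1>0$ with the following properties.*

*(a) If $-\lambda_1<\lambda\le0$, every regular solution makes only finitely many crossings.*

*(b) If $0<\lambda<\lambda_1$, there is $D\in(0,\infty)$ such that, for every absolutely continuous law of $(x,v,w)(0)$, the process $[x(nt)-x(0)]/\sqrt{2Dn}$ converges in law to standard Brownian motion as $n\to\infty$. If the initial density is bounded and compactly supported, all moments converge too. In particular $\langle[x(t)-x(0)]^2\rangle/2t\to D$.*

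*(c) As $\lambda\to0^+$,*
$$
D=\frac{\lambda}{2\ell_0}\left[1-\Big(\frac{2\pi a}{3\omega\ell_0}+\frac4a\operatorname{tri}\tau\Big)\sqrt\lambda+O(\lambda)\right]. \tag{4}
$$
*Here $\operatorname{tri}\tau=\operatorname{dist}(\tau,2\mathbb Z)-\frac12$, and the phase $\tau=-\omega\ell_0/(\pi\lambda)+O(\lambda^{-1/2})$ is defined exactly in (18).*

**Theorem 2.** *(a) On each compact subinterval of $(0,\lambda_1)$,*
$$
|D(\lambda)-D(\lambda')|=O\big(|\lambda-\lambda'|\log^2|\lambda-\lambda'|\big),
$$
*so the graph of $D$ has box dimension one there.*

*(b) There is $c>0$ such that, for all small $\lambda>0$, the interval $[\lambda,\lambda+e^{-c/\lambda}]$ contains a local maximum and a local minimum of $D$. Over that interval the graph has a chord of slope at least $c\lambda^{-3/2}/|\log\lambda|$ and a chord of slope at most $-c\lambda^{-5/2}/\log^2\lambda$.*

The mechanism behind (4) is simple. Each crossing reduces the oscillation amplitude by the factor $\sqrt{1-q}$. Regrowth takes a time $\ell_0/\lambda$, and the side of the next exit is almost a fair coin.

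We write $\varepsilon=\sqrt\lambda$, and $\delta$ denotes a bound of the form $e^{-c/\lambda}$. Positive constants $c,C$ may change from line to line. Unless otherwise stated they are independent of $\lambda$ and locally uniform in the threshold point. Thus Theorem 1(b) covers an open set of parameters $(\alpha,\beta,\eta)$.

### Long stays

Since $|u|\le\frac12$, the pair $(v,w)$ enters a fixed bounded set after a time that depends only on the size of the initial data. In the next lemma time is counted from that moment.

**Lemma 1.** *Theorem 1(a) holds. For small $\lambda>0$, every time interval of length $1/\lambda$ contains a stay of length $c/\lambda$ in a single cell.*

*Proof.* Let
$$
W=w^2+\kappa(w+bv)^2+p(1+\kappa)v^2+(1+\kappa)(p+\kappa b^2)u^2+2b\kappa^2uv .
$$
Within a cell, (2) gives
$$
\dot W=-2b(w+\kappa u)^2+2b\kappa(\kappa-p)v^2 .
$$
At a crossing $W$ jumps by $-2b\kappa^2|v|$. Since $W$ is bounded, (3) implies that on any interval of length $T$
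$$
\int(w+\kappa u)^2dt\le C+C\max(\lambda,0)\,T. \tag{5}
$$

Each crossing contributes a fixed amount to this integral. To see this, centre a short window of fixed length at the crossing time $t$. On it $w$ is nearly constant and $|u|$ is nearly $\frac12$.

If $|w(t)|$ differs from $\kappa/2$ by more than $(1-p)/4$, then $|w+\kappa u|\ge c$ throughout the window. Otherwise $|w|<\frac12-c$, because $p<1$, so the acceleration $w-u$ points away from the wall on both sides. The window then contains no other crossing. Hence $u$ has opposite signs on its two halves, and $|w+\kappa u|\ge c$ on one of them.

For $\lambda\le0$, (5) therefore allows only finitely many crossings. For $\lambda>0$, cut an interval of length $1/\lambda$ into a large fixed number of equal parts. By (5), one part cannot contain the window of any crossing. ∎

### Capture in the next cell

Introduce
$$
s=\frac{w-2\lambda v+(|\mu|^2-1)u}{|\lambda_0+\mu|^2},\qquad z=v-\bar\mu u+(\lambda_0+\bar\mu)s .
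$$
Within a cell, $\dot s=-\lambda_0s$, $\dot z=\mu z$ and $u=s+\operatorname{Im}z/\omega$.

Using the symmetry $(x,v,w)\mapsto-(x,v,w)$, we describe every crossing as if it were to the right and record its true direction $\sigma=\pm1$ separately. Let $(v,s)$ be the values just before it. The crossing lowers $s$ by $s_*=(|\mu|^2-1)/|\lambda_0+\mu|^2$ and changes $z$ from $z^-$ to $z^+$, where
$$
z^-=v-\tfrac12\bar\mu+(\lambda_0+\bar\mu)s,\qquad z^+=v+\tfrac12\bar\mu+(\lambda_0+\bar\mu)(s-s_*).
$$
At $\lambda=v=s=0$ we have $s_*=p/(b^2+\omega^2)$, $z^-=i\omega/2$ and $|z^+|^2=\omega^2/4-s_*$. Consequently
$$
\Big|\frac{z^+}{z^-}\Big|^2=1-q,\qquad \partial_v\log|z^+|=-\frac{bq}{1-q},\qquad \partial_v\log|z^-|=0. \tag{6}
$$

**Lemma 2.** *If $\lambda>0$, $v>0$ and $|s|$ are small enough, the crossing is followed by a stay of length at least $c/\lambda$ in the new cell.*

*Proof.* First take $\lambda=v=s=0$. In the new cell $\xi=u+\frac12$ satisfies $\xi(0)=\dot\xi(0)=0$ and
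$$
\ddot\xi+\omega^2\xi=\varphi(t):=\tfrac12(1+p)-pe^{-bt}.
$$
Since $\varphi(0)=(1-p)/2>0$ and $\varphi'>0$, for every $t>0$
$$
\omega^2\xi(t)=\varphi(0)(1-\cos\omega t)+\int_0^t\big(1-\cos\omega(t-t')\big)\varphi'(t')\,dt'>0 .
$$
Also $u<|z^+|/\omega=\frac12\sqrt{1-q}$, because the stable component is negative. So this solution never touches a wall again.

Now perturb the data. On a short initial interval $\dot u>0$ and $\ddot u>0$. On any fixed later interval the solution stays inside by continuity. Afterwards $|u|\le|z|/\omega+|s|$, where $|s|$ is as small as we wish and $|z|/\omega$ grows at rate $\lambda$ from a value close to $\frac12\sqrt{1-q}$. ∎

### The crossing map

Put $z_0=-\bar\mu/2$. Within a cell the quantities
$$
I=\frac1\pi\Big(\frac\omega\lambda\log\Big|\frac z{z_0}\Big|-\arg\frac z{z_0}\Big)\pmod 2,\qquad y=\frac s\lambda\Big|\frac z{z_0}\Big|^{\lambda_0/\lambda}
$$
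are conserved. Choose a real determination of $I$, and put $t=0$ when $z=z_0e^{\pi\lambda I/\omega}$. Then
$$
u(t)=\tfrac12e^{\lambda(t+\pi I/\omega)}\Big(\cos\omega t-\frac\lambda\omega\sin\omega t\Big)+\lambda y\,e^{-\lambda_0(t+\pi I/\omega)} . \tag{7}
$$
We label the half-turn around $t=0$ by $(I,y)$. After reflection, the next half-turn has the label $(I+1,-y)$.

At the end of a stay of length $c/\lambda$ we have $|s|\le\delta$. The peaks then have height $\frac12e^{\pi\lambda I/\omega}+O(\delta)$, so the exit half-turn has bounded $I$ and $|y|\le\delta$.

Set $t=\varepsilon t'$ in (7). The function $(u-\frac12)/\lambda$ is analytic in $(t',I,y,\varepsilon)$, including at $\varepsilon=0$, and equals
$$
\frac{\pi I}{2\omega}-\frac{\omega^2t'^2}{4}+O(\varepsilon+|y|).
$$
Its maximum therefore vanishes on an analytic curve $I=G(y)$, and $G(0)=0$ by (7). The particle leaves on the first half-turn with $I>G(y)$, that is, the one with
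$$
\theta:=\frac{I-G(y)}{1+G(-y)-G(y)}\in(0,1].
$$
The maximum is nondegenerate. By the Morse lemma with parameters, the crossing data are analytic in $(r,y,\varepsilon)$, where $r=\sqrt\theta$. They extend to $|r|\le2$, with
$$
v=\varepsilon\big(r\sqrt{\pi\omega/2}+O(\varepsilon+|y|)\big),\qquad s=O(\lambda y). \tag{8}
$$

Let $A(r,y)$ and $B(r,y)$ be the values of $I$ and $y$ just after the crossing, with a continuous determination of the argument. Put $\ell=\log|z^-/z^+|$. From (6) and (8),
$$
A=A_0(\lambda)+\frac{-ar+O(\varepsilon+|y|)}{\varepsilon},\qquad \ell=\ell_0+\frac{\pi a}{\omega}\varepsilon r+O(\varepsilon^2+\varepsilon|y|). \tag{9}
$$
Here $\lambda A_0$ is analytic in $\lambda$ and equals $-\omega\ell_0/\pi$ at $\lambda=0$. The remainders are analytic in $(r,y,\varepsilon)$ on a fixed domain, so they may be differentiated. Since $|z^+/z_0|^2<1-q/2$, the function $B$ and its derivatives of any fixed order are bounded by $\delta$.

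The half-turns in the new cell have labels $(A+j,(-1)^jB)$. By Lemma 2, the next crossing is therefore given exactly by the map $F(\theta,y)=(\Theta,Y)$, where
$$
Y=(-1)^jB,\qquad \Theta=\frac{A+j-G(Y)}{1+G(-Y)-G(Y)}=A+j+O(\delta), \tag{10}
$$
and $j$ is the unique integer for which $\Theta\in(0,1]$. The direction $\sigma$ is multiplied by $(-1)^j$.

The map $F$ preserves $Q=(0,1]\times[-\lambda,\lambda]$. By Lemma 1, every regular solution that keeps crossing walls eventually does so in $Q$.

## 3. The diffusion coefficient

### Loss of memory

Let $\Gamma$ be the set of functions $\gamma$ on $[0,2]$ with $\|\gamma\|_{C^2}\le\lambda$. For $\rho$ of bounded variation on $(0,1)$ put $\|\rho\|=\|\rho\|_1+\operatorname{Var}\rho$. The pair $(\gamma,\rho)$ denotes the measure $\rho\,d\theta$ carried by the graph $y=\gamma(\theta)$, $0<\theta<1$.

Consider the $O(1/\varepsilon)$ integers with $A(1,0)-3\le-j\le A(0,0)+3$. Substitute $y=\gamma(r^2)$ in (10) and solve for $r=r_j(\Theta)$, $0\le\Theta\le2$. The values lie within $O(\varepsilon)$ of $[0,1]$, and the intervals $r_j([0,1])$ are adjacent. The image of $(\gamma,\rho)$ under $F$ is the sum of the pairs
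$$
\gamma_j=(-1)^jB\big(r_j,\gamma(r_j^2)\big),\qquad \rho_j=|r_j'|\,\hat\rho\circ r_j,
$$
where $\hat\rho(r)=2r\rho(r^2)1_{(0,1)}(r)$. Note that $\operatorname{Var}_{\mathbb R}\hat\rho\le C\|\rho\|$.

Let $\gamma^*\in\Gamma$ be a second curve, and put $d=\|\gamma-\gamma^*\|_{C^1}$. Implicit differentiation with (9) and (10) gives
$$
\begin{gathered}
r_j'=-\varepsilon/a+O(\varepsilon^2),\qquad r_j''=O(\varepsilon^3),\qquad \|\gamma_j\|_{C^2}\le\delta,\\
|r_j-r_j^*|\le Cd,\qquad |r_j'-r_j^{*\prime}|\le C\varepsilon d,\qquad \|\gamma_j-\gamma_j^*\|_{C^1}\le\delta d .
\end{gathered} \tag{11}
$$
With $m_j=\int\rho_j$, it follows that
$$
\sum_j\|\rho_j\|_1=\|\rho\|_1,\qquad \sum_j\operatorname{Var}\rho_j+\Big|\sum_j(-1)^jm_j\Big|\le C\varepsilon\|\rho\|, \tag{12}
$$
$$
\sum_j\|\rho_j-\rho_j^*\|_1\le Cd\|\rho\|. \tag{13}
$$
The variation bound is the product rule summed over adjacent intervals. For the alternating sum, these intervals have lengths $\varepsilon/a+O(\varepsilon^2)$. So the sign $(-1)^j$, viewed as a function of $r$, has a primitive of size $O(\varepsilon)$, and we integrate by parts. For (13), use (11) and the fact that the oscillation of $\hat\rho$ on $[r-Cd,r+Cd]$ has integral at most $2Cd\operatorname{Var}\hat\rho$.

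Let $\mathcal V$ be the Banach space of functionals $V(\gamma,\rho)$, linear in $\rho$, for which there is a finite least constant $\|V\|_*$ with
$$
|V(\gamma,\rho)|\le\|V\|_*\|\rho\|_1^{1/2}\|\rho\|^{1/2},\qquad |V(\gamma,\rho)-V(\gamma^*,\rho)|\le\|V\|_*d^{1/2}\|\rho\| .
$$
Functions on $Q$ act on pairs by integration. In this way the constant $\mathbf 1$ and the function $\ell$ belong to $\mathcal V$, and multiplication by $\ell$ is bounded on $\mathcal V$. Define
$$
K^\pm V(\gamma,\rho)=\sum_j(\pm1)^jV(\gamma_j,\rho_j).
$$

**Lemma 3.** $\ \|K^+V-V(0,1)\mathbf 1\|_*+\|K^-V\|_*\le C\sqrt\varepsilon\,\|V\|_*$.

*Proof.* Let $\|V\|_*=1$, and write
$$
V(\gamma_j,\rho_j)=V(\gamma_j,\rho_j-m_j)+m_j\big[V(\gamma_j,1)-V(0,1)\big]+m_jV(0,1).
$$
By Cauchy–Schwarz and (12), the first terms have absolute sum at most $C(\varepsilon\|\rho\|_1\|\rho\|)^{1/2}$. The second terms have absolute sum at most $\delta\|\rho\|_1$. The third terms sum to $V(0,1)\int\rho$. Their alternating sum is bounded both by $\|\rho\|_1$ and by $C\varepsilon\|\rho\|$, hence by the geometric mean. This gives the first bound required by the norm.

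For the second bound write
$$
V(\gamma_j,\rho_j)-V(\gamma_j^*,\rho_j^*)=\big[V(\gamma_j,\rho_j)-V(\gamma_j^*,\rho_j)\big]+V(\gamma_j^*,\rho_j-\rho_j^*).
$$
The brackets have absolute sum at most $C(\delta d)^{1/2}\|\rho\|$. Since $d\le2\lambda$, (12) and (13) give $\sum\|\rho_j-\rho_j^*\|\le C\varepsilon\|\rho\|$. By (13) and Cauchy–Schwarz, the last terms have absolute sum at most $C(\varepsilon d)^{1/2}\|\rho\|$. ∎

Since $K^+\mathbf 1=\mathbf 1$, there is a bounded linear functional $\nu$ with
$$
\|(K^+)^nV-\nu(V)\mathbf 1\|_*+\|(K^-)^nV\|_*\le C(C\sqrt\varepsilon)^n\|V\|_* . \tag{14}
$$

### Proof of Theorem 1(b)

In this proof constants may depend on $\lambda$ and on the ensemble. Start from a probability pair $(\gamma,\rho)$. Let $\sigma_n$ and $t_n$ be the direction and time of the $n$th crossing, and put $X_n=\sigma_0+\dots+\sigma_{n-1}$.

On $\mathcal V^2$, indexed by $\sigma=\pm1$, define
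$$
(\mathcal K_\xi V)_\sigma(\gamma,\rho)=e^{\xi\sigma}\sum_jV_{(-1)^j\sigma}(\gamma_j,\rho_j),
$$
so that $\langle e^{\xi X_n}\rangle=(\mathcal K_\xi^n\mathbf 1)_{\sigma_0}(\gamma,\rho)$. The operator $\mathcal K_0$ acts as $K^+$ on the part even in $\sigma$ and as $K^-$ on the odd part. By (14) and analytic perturbation of a simple eigenvalue, for small complex $\xi$
$$
\mathcal K_\xi^n=e^{n\psi(\xi)}\Pi_\xi+O(2^{-n}),
$$
with $\Pi_\xi$ an analytic projector of rank one.

By symmetry $\psi(\xi)=\Sigma\xi^2/2+O(\xi^4)$. Differentiating twice gives $\langle X_n^2\rangle=n\Sigma+O(1)$, and hence the Green–Kubo formula
$$
\Sigma=1+2\sum_{m\ge1}\nu\big((K^-)^m\mathbf 1\big). \tag{15}
$$
By (14), $\Sigma\ge\frac12$ for small $\lambda$.

Products of the operators $\mathcal K_{i\xi/\sqrt n}$ show that the finite-dimensional laws of $X_{\lfloor nt\rfloor}/\sqrt{\Sigma n}$ converge to those of Brownian motion. For small real $\xi$ we have $\langle e^{\xi(X_{m+n}-X_m)}\rangle\le Ce^{Cn\xi^2}$. Thus increments over $n$ steps have $L^k$ norms $O(\sqrt n)$ for every $k$. Kolmogorov's chaining argument gives tightness, together with
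$$
\Big\|\max_{i\le n}|X_i|\Big\|_{L^k}\le C_k\sqrt n . \tag{16}
$$

During a stay $\log|z|$ grows at rate $\lambda$. Therefore
$$
t_n-t_0=\lambda^{-1}\sum_{i<n}\ell\circ F^i+O(1).
$$
By (14) the summands have exponentially decaying covariances, so $t_n/n\to\nu(\ell)/\lambda$ almost surely. A change of time gives the Brownian limit for $x(t)$, with
$$
D=\frac{\lambda\Sigma}{2\nu(\ell)} . \tag{17}
$$
Step densities on $Q$ are mixtures of pairs and are dense in $L^1$. So the limit holds for every absolutely continuous law on $Q\times\{\pm1\}$, and (16) holds for Lebesgue measure.

Now take a bounded, compactly supported density for $(x,v,w)(0)$. By Lemmas 1 and 2 there is a deterministic time $t_*$ after which all crossings lie in $Q$. Let $t_0$ be the first of them.

The flow modulo the lattice is injective and multiplies volume by $e^{-bt}$; crossings preserve volume because $v$ is continuous. If $t_0>T$, then $|z(t_*)|\le Ce^{-\lambda T}$, an event of probability at most $Ce^{-2\lambda T}$. Moreover, the flux $v\,dv\,dw$ through the wall is at most $C\,d\theta\,dy$. Hence the crossing at $t_0$ falls in a set $E\subset Q$ with probability at most
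$$
\inf_{T>0}C\big(e^{-2\lambda T}+e^{bT}|E|\big)\le C|E|^c .
$$
Its law is thus absolutely continuous, which gives the Brownian limit.

Combined with (16), the same bound shows that $\max_{i\le n}|X_i|/\sqrt n$ has tails smaller than any power, uniformly in $n$. Since every stay after $t_0$ lasts at least one time unit, all moments converge. General absolutely continuous ensembles follow by approximation in total variation. ∎

### Reduction to one dimension

**Lemma 4.** *Let $\tilde F$ be the map (10) at a nearby parameter, or that map with $B$ replaced by zero. Suppose that, for all $\gamma\in\Gamma$, the functions $r_j,\gamma_j$ of the two maps differ by at most $\Delta<\frac12$ in $C^1$, and that $|\ell-\tilde\ell|\le\Delta$. Then*
$$
|\Sigma-\tilde\Sigma|+|\nu(\ell)-\tilde\nu(\tilde\ell)|\le C\varepsilon^{-1}\Delta\log^2\Delta .
$$

*Proof.* For a bounded function $V$, let $[V]$ be the best constant in $|V(\gamma,\rho)-V(\gamma^*,\rho)|\le[V]\,d\,\|\rho\|$. By (11)–(13),
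$$
[K^\pm V]\le\delta[V]+C\sup|V| .
$$
So $[V]$ and $\sup|V|$ stay bounded along products of $K^\pm$ applied to $\mathbf 1$ or $\ell$. For such $V$, the proof of (13) gives
$$
|(K^\pm-\tilde K^\pm)V(\gamma,\rho)|\le C\varepsilon^{-1}\Delta\|\rho\| .
$$
By (12), the pairs descended from $(0,1)$ have bounded total norm at every step. By telescoping, products of $n$ operators evaluated at $(0,1)$ differ by at most $Cn\Delta/\varepsilon$.

By (14), we may replace $\nu$ by $n$ iterates and truncate (15) after $n$ terms, with error $O(n2^{-n})$. Take $n=\lceil2|\log_2\Delta|\rceil$. ∎

For two nearby parameters one can take $\Delta=C\lambda^{-2}|\lambda-\lambda'|$. This proves Theorem 2(a).

Replacing $B$ by zero gives $\Delta\le\delta$ and the interval map
$$
f=\Phi\bmod1,\qquad \Phi(\theta)=A(\sqrt\theta,0),\qquad \tau:=\Phi(1). \tag{18}
$$
Its transfer operators $L^\pm\rho=\sum_j(\pm1)^j\rho_j$ satisfy, by (12),
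$$
\Big\|L^+\rho-\int\rho\Big\|+\|L^-\rho\|\le C\varepsilon\|\rho\|. \tag{19}
$$
Let $h$ be its invariant density, and put
$$
\mathcal G\rho=\int\rho+2\sum_{m\ge1}\int(L^-)^m\rho,\qquad \Sigma_1=\mathcal Gh,\qquad D_1=\frac{\lambda\Sigma_1}{2\int\ell h},
$$
where $\ell$ is evaluated at $y=0$. Lemma 4 gives
$$
|\log D-\log D_1|\le\delta. \tag{20}
$$

*Proof of Theorem 1(c).* The functions $L^\pm1$ are the periodization and antiperiodization of $g=|(\Phi^{-1})'|$, which is supported on $[\tau,\Phi(0)]$. By (9),
$$
g_0:=g(\tau)=2\varepsilon/a+O(\varepsilon^2),\qquad g(\Phi(0))=0,\qquad g'=-2\varepsilon^2/a^2+O(\varepsilon^3).
$$
By (19), $h=L^+1+O(\varepsilon^2)$ in the norm $\|\cdot\|$. Hence, in that norm,
$$
h=1+\varepsilon\phi-g_01_{(0,\{\tau\})}+O(\varepsilon^2), \tag{21}
$$
with $\phi$ affine and bounded. Integration by parts gives
$$
\int L^-1=\int(-1)^{\lfloor\xi\rfloor}g(\xi)\,d\xi=-g_0\operatorname{tri}\tau+O(\varepsilon^2).
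$$
Thus $\Sigma_1=1-(4\varepsilon/a)\operatorname{tri}\tau+O(\lambda)$. From (9), $\int\ell h=\ell_0+2\pi a\varepsilon/(3\omega)+O(\lambda)$. Together with (20), this is (4). ∎

### Fine structure

It remains to prove Theorem 2(b). By (9), $d\tau/d\lambda\asymp\lambda^{-2}$, so we use $\tau$ as the parameter. Then $\partial_\tau A(r,0)=1+O(\varepsilon)$, where the remainder has $r$-derivatives of size $O(\varepsilon)$. Also
$$
|\Phi'(\theta)|\asymp\varepsilon^{-1}\theta^{-1/2},\qquad |\Phi''/\Phi'|\le C/\theta,\qquad |\partial_\tau\log|\Phi'||\le C .
$$

Fix $\Delta=e^{-c_0/\lambda}$, with $c_0$ so small that the error in (20) is at most $\Delta^2$. Put
$$
\Delta_0=\Delta^{1/100},\qquad M=\frac{\log\Delta}{\log\varepsilon}\asymp\frac1{\lambda|\log\lambda|} .
$$
Thus $M\to\infty$ and $\varepsilon^2M\to0$ as $\lambda\to0$.

The relevant orbit is that of the fastest exit, whose preceding half-turn just grazes a wall. It is defined by $\theta_0=\sigma_0=1$ and
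$$
\hat\theta_{n+1}=\Phi(\theta_n),\qquad \theta_{n+1}=\{\hat\theta_{n+1}\},\qquad \sigma_{n+1}=(-1)^{\lfloor\hat\theta_{n+1}\rfloor}\sigma_n .
$$
Write $d_n=\min(\theta_n,1-\theta_n)$ and $\Lambda_n=\prod_{1\le i<n}|\Phi'(\theta_i)|$.

**Lemma 5.** *Given a $\tau$-interval of length $\Delta_0$, there are $n_0\le M/40$ and signs $\sigma_1,\dots,\sigma_{n_0}$ with the following property. Every infinite continuation of these signs is realized by some $\tau$ in the interval, with*
$$
d_n\ge\Delta_0^2\Lambda_n\quad(1\le n\le n_0),\qquad d_n\ge\tfrac14\quad(n>n_0).
$$

*Proof.* We have $d\theta_1/d\tau=1$ and $d\hat\theta_{n+1}/d\tau=\Phi'(\theta_n)\,d\theta_n/d\tau+1+O(\varepsilon)$. By induction,
$$
|d\hat\theta_{n+1}/d\tau|\ge\tfrac12|\Phi'(\theta_n)|\,|d\theta_n/d\tau| .
$$
We shrink the parameter interval step by step. Let $l_n$ be the length of its image under $\hat\theta_n$, so that $l_1=\Delta_0$.

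While $l_n<3$, keep the preimage of a closed subinterval of length $l_n/12$ at distance at least $l_n/12$ from the integers. On it $|\Phi'|$ varies by a bounded factor. Hence $l_{n+1}\ge c|\Phi'(\theta_n)|l_n$ at every retained parameter. This gives
$$
l_n\ge c^{n-1}\Lambda_n\Delta_0\ge\varepsilon^{-(n-1)/2}\Delta_0 .
$$
So this stage ends at some $n_0\le M/40$, and during it $d_n\ge l_n/12\ge\Delta_0^2\Lambda_n$.

Once $l_n\ge3$, the image contains $[\frac14,\frac34]+m$ for integers $m$ of both parities. We choose the parity that gives the required sign, and again $l_{n+1}\ge3$. The nested compact intervals have a common point. ∎

Fix such a $\tau$, and let tildes refer to $\tau+\Delta$. For $i=1,2$ let $J_i$ be the reduction modulo 1 of the interval $[\Phi(\theta_{i-1}),\tilde\Phi(\theta_{i-1})]$. It starts at $\theta_i$ and has length $\Delta(1+O(\varepsilon))$.

**Lemma 6.** *There are $N_i\in[M/2,2M]$ such that, under $\tilde f$, all points of $J_i$ undergo the same changes of direction as the orbit of $\theta_i$ under $f$ for $N_i$ steps. Moreover $\|(\tilde L^+)^{N_i}1_{J_i}\|\le\varepsilon^{-3}|J_i|$.*

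*Proof.* Let $N_i$ be the largest integer with $\Delta\Lambda_{i+N_i}/\Lambda_i\le\varepsilon$. Each step expands by at least $\varepsilon^{-1/2}$, while Lemma 5 gives $\Lambda_n\le\Delta_0^{-2}(C/\varepsilon)^n$. Hence $M/2\le N_i\le2M$. By Lemma 5 and maximality,
$$
\frac{\Delta\Lambda_{i+N_i}}{\Lambda_i}\ge c\varepsilon^2,\qquad \sum_{n=i}^{i+N_i}\frac{\Delta\Lambda_n}{\Lambda_id_n}\le n_0\Delta\Delta_0^{-2}+C\varepsilon\le C\varepsilon .
$$
Let $e_n$ be the greatest distance from $\theta_n$ to a point of $\tilde f^{\,n-i}J_i$. Then $e_i\le2\Delta$, and as long as $e_n\le d_n/2$,
$$
e_{n+1}\le|\Phi'(\theta_n)|(1+Ce_n/d_n)\,e_n+2\Delta .
$$
Induction gives $e_n\le3\Delta\Lambda_n/\Lambda_i\le d_n/2$ up to $n=i+N_i$. So the images are never cut, and the signs agree.

The derivative of $\tilde f^{N_i}$ on $J_i$ is comparable to $\Lambda_{i+N_i}/\Lambda_i$, and its logarithm has variation $O(\sum e_n/d_n)=O(\varepsilon)$. This gives the norm bound. ∎

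Put $S_i=\sigma_i+\dots+\sigma_{i+N_i-1}$. The next lemma expresses the increment of the diffusion coefficient through these displacements.

**Lemma 7.**
$$
\log\frac{\tilde D_1}{D_1}=-g_0\Delta\Big[S_1^2-N_1+O\big(1+|S_1|+\varepsilon(S_1^2+S_2^2+M)+\varepsilon^2M^2\big)\Big].
$$

*Proof.* Put
$$
\mathcal P\rho=\sum_{m\ge0}\Big((\tilde L^+)^m\rho-\tilde h\int\rho\Big),\qquad \mathcal R\rho=\sum_{m\ge0}\int(\tilde L^-)^m\rho,\qquad k=\sum_{m\ge0}(L^-)^mh .
$$
The resolvent identity gives
$$
\tilde h-h=\mathcal P(\tilde L^+-L^+)h,\qquad \tilde\Sigma_1-\Sigma_1=\tilde{\mathcal G}\mathcal P(\tilde L^+-L^+)h+2\mathcal R(\tilde L^--L^-)k. \tag{22}
$$

*General bounds.* Suppose $\|\rho\|_1\le\varrho$ and $\|\rho\|\le\varepsilon^{-n}\varrho$, with $n\ge1$. Bound the first $O(n)$ terms of each series in $L^1$ and the others by (19). This gives
$$
|\mathcal R\rho|+\|\mathcal P\rho\|_1\le Cn\varrho,\qquad |\tilde{\mathcal G}\mathcal P\rho|\le Cn^2\varrho . \tag{23}
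$$

*The intervals $J_i$.* Let $\varsigma_m$ be the direction after $m$ steps of $\tilde f$, with $\varsigma_0=\sigma_i$. Then
$$
\tilde{\mathcal G}(\tilde L^+)^m1_{J_i}=|J_i|+2\sum_{m'>m}\int_{J_i}\varsigma_m\varsigma_{m'} .
$$
By Lemma 6, the sum of these quantities over $m<N_i$ equals
$$
|J_i|S_i^2\pm2S_i\,\mathcal R(\tilde L^+)^{N_i}1_{J_i} .
$$
Applying (23) with $n=3$ to $(\tilde L^+)^{N_i}1_{J_i}$, we obtain
$$
\tilde{\mathcal G}\mathcal P1_{J_i}=|J_i|\big(S_i^2-N_i\tilde\Sigma_1+O(1+|S_i|)\big),\qquad \mathcal R1_{J_i}=O\big(\Delta(1+|S_i|)\big). \tag{24}
$$

*Change of the operators.* The inverse branches satisfy $\partial_\tau r_j=O(\varepsilon)$ and $\partial_\tau r_j'=O(\varepsilon^2)$. The proof of (13), together with (19), gives
$$
\|(\tilde L^\pm-L^\pm)\rho\|_1\le C\varepsilon\Delta\|\rho\|,\qquad \|(\tilde L^\pm-L^\pm)\rho\|\le C\varepsilon\|\rho\|. \tag{25}
$$

We need more precision for $\rho=\phi\,1_{(0,\theta_{i-1})}$, with $\phi$ any bounded affine function. Before periodization its image is $H(\xi)1_{[\Phi(\theta_{i-1}),\Phi(0)]}(\xi)$. Here $H=2R|R'|\phi(R^2)$ and $R$ is the inverse of $r\mapsto A(r,0)$.

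The function $H$ vanishes at $\Phi(0)$. Its first derivatives in $\xi$ and $\tau$ are $O(\varepsilon^2)$, and its mixed derivative is $O(\varepsilon^3)$. So the change of parameter removes the interval $[\Phi(\theta_{i-1}),\tilde\Phi(\theta_{i-1})]$ at constant height. What remains of the difference has supremum and variation $O(\varepsilon^2\Delta)$, on a support of length $O(1/\varepsilon)$. Thus, in the norm $\|\cdot\|$,
$$
(\tilde L^+-L^+)\rho=-\frac{\phi(\theta_{i-1})}{|\Phi'(\theta_{i-1})|}\,1_{J_i}+O(\varepsilon\Delta). \tag{26}
$$
The same holds for $L^-$, up to the sign of the first term.

*Assembly.* Apply (26) to the explicit terms of (21), and (25) to its remainder:
$$
(\tilde L^+-L^+)h=-g_0(1+O(\varepsilon))1_{J_1}+O(\varepsilon^2)1_{J_2}+E_1+E_2 .
$$
The coefficients of the indicators are constants, and
$$
\|E_1\|\le C\varepsilon\Delta,\qquad \|E_2\|_1\le C\varepsilon^3\Delta,\qquad \|E_2\|\le C\varepsilon^3 .
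$$
By (23), $E_1$ and $E_2$ contribute $O(\varepsilon\Delta)$ and $O(\varepsilon^3\Delta M^2)$ to $\tilde\Sigma_1-\Sigma_1$. The indicators are evaluated by (24).

Since $\|k-1\|\le C\varepsilon$, the same estimates bound the last term of (22) by $C\varepsilon\Delta(1+|S_1|+\varepsilon M)$. This proves the stated formula with $\tilde\Sigma_1-\Sigma_1$ on the left.

Finally, (22), (23) and (25) give $\|\tilde h-h\|_1\le C\varepsilon\Delta M$. Since $\ell=\ell_0+O(\varepsilon)$ and $\partial_\tau\ell=O(\varepsilon^3)$, the integral $\int\ell h$ changes by $O(\varepsilon^2\Delta M)$. Also $\log\lambda$ changes by $O(\varepsilon^2\Delta)$, and $\Sigma_1=1+O(\varepsilon)$. These corrections are absorbed in the error term. ∎

*Proof of Theorem 2(b).* We use Lemma 5 twice in the same interval.

First choose a continuation that brings $\sigma_1+\dots+\sigma_n$ back to zero by step $2n_0$ and then alternates. Then $|S_i|\le2$, and the bracket in Lemma 7 is $-N_1+o(M)$. Hence $\log D_1$ increases by at least $c\varepsilon\Delta M$ between $\tau$ and $\tau+\Delta$.

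Next choose $\sigma_n=1$ for all $n>n_0$. Then $S_1\ge N_1-2n_0\ge0.45M$, and the bracket is at least $M^2/6$. Hence $\log D_1$ decreases by at least $c\varepsilon\Delta M^2$.

The error in (20) is at most $\Delta^2$, so both conclusions hold for $D$ itself. We have $D\asymp\lambda$, and a step $\Delta$ in $\tau$ is a step of order $\lambda^2\Delta$ in $\lambda$. This gives the two slopes.

For $c\le c_0/100$, the interval $[\lambda,\lambda+e^{-c/\lambda}]$ contains three consecutive $\tau$-intervals of length $2\Delta_0$. Choose a rise, a fall and a rise of $D$ in them, in that order. Since $D$ is continuous, it has a local maximum and a local minimum. ∎

In conclusion, when $\beta\eta<1$ the Lorenz diffusion equation passes directly from trapping to normal diffusion at the instability threshold. Its diffusion coefficient grows linearly on average and oscillates down to exponentially small scales, while its graph keeps dimension one.

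Two questions remain open. The first is whether $D$ is differentiable. At still finer scales the single grazing orbit must be replaced by a family of orbits, and averaging over that family may smooth $D$, as conjectured for Lozi maps [15]. The second is the behaviour outside our region. We have not estimated $\lambda_1$, so we do not claim to cover the parameter values simulated in [6]. For $\beta\eta>1$ a slow crossing is pushed back into the old cell, and Lemma 2 fails.
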